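\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathrm{C}^*}

\title[Tracial $\Z$-stability without traces]{On tracial $\Z$-stability of simple nuclear $\C$-algebras: a proof without traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hirshberg--Orovitz and Castillejos--Li--Szab\'o that a separable simple nuclear $\C$-algebra is tracially $\Z$-stable exactly when it is $\Z$-stable. The proof uses neither traces nor strict comparison, and one argument covers unital, stably projectionless and purely infinite algebras.
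\end{abstract}

\maketitle

\section*{Introduction}

Tensorial absorption of the Jiang--Su algebra $\Z$ \cite{JS99} is the regularity hypothesis in the classification of simple nuclear $\C$-algebras. To verify it, one looks for approximately central order zero maps $\varphi\colon M_n\to A$ whose defect $1-\varphi(1)$ is dominated by $\varphi(e_{11})$, with the domination implemented by an approximately central element. \emph{Tracial $\Z$-stability} asks only that the defect can be made Cuntz-below any prescribed non-zero positive element, with no centrality imposed on the comparison. This condition was introduced for unital algebras by Hirshberg and Orovitz \cite{HO}. Its non-unital form is due to Amini--Golestani--Jamali--Phillips \cite{AGJP}, and was also developed by Castillejos--Li--Szab\'o \cite{CLS}.

The purpose of this note is to give a direct proof of the main theorem of \cite{CLS}, whose unital case goes back to \cite{HO}.

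\begin{introthm}\label{thm:A}
A separable simple nuclear $\C$-algebra is $\Z$-stable if and only if it is tracially $\Z$-stable.
\end{introthm}

The earlier proofs first show that the Cuntz semigroup is almost unperforated (see also \cite{AGJP, FLL}). They deduce Matui and Sato's property (SI) \cite{MS12} from this, and apply it to order zero maps which are large in trace. In \cite{CLS} one needs in addition the invariance of tracial $\Z$-stability under stable isomorphism, a reduction to the unital and the stably projectionless cases, and the theory of generalised limit traces and non-unital property (SI) from \cite{Sz21}. The recent solution of the Toms--Winter conjecture \cite{OAI, EHSSTW, Th26} allows one to stop at almost unperforation, at the price of invoking a much deeper theorem.

None of these results is used here. Property (SI) deals with \emph{all} tracially null elements, whereas we only have to deal with one defect, which we are free to choose. Given a positive element $f$ of norm one in the central sequence algebra, we first cut $f$ down so that it excises a pure state, and only then choose $\varphi$. The one comparison which the Matui--Sato construction requires is now supplied by the definition of tracial $\Z$-stability. Hence $1-\varphi(1)$ is centrally dominated by $f$.

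We would like to take $f=\varphi(e_{11})$, but this is circular. Instead we take $f=\psi(e_{11})$ for a non-zero order zero map $\psi$ fixed in advance, and merge $\psi$ and $\varphi$ by an explicit formula. The resulting map has defect at most that of $\varphi$, and it agrees with $\psi$ where the comparison takes place. This gives $\Z$-stability.

The two tools are adaptations of known ones. The use of a pure state comes from \cite[Section 3]{MS12} and \cite[Section 5]{KR14}, and has its roots in excision \cite{AAP} and in Kirchberg's $\mathcal O_\infty$-absorption theorem \cite{KP00}. The idea of merging commuting order zero maps, so as to shrink the defect while keeping a fixed piece of the first map, comes from Winter's proof that strongly self-absorbing algebras are $\Z$-stable \cite{Wi11}. Our contribution is the observation that, applied in the order above, these tools make all tracial and Cuntz semigroup theory unnecessary. We prove both in the form needed. The only fact about $\Z$ that we quote is the standard criterion for $\Z$-stability in terms of dimension drop algebras.

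\subsection*{Structure of the paper}
Section~\ref{sec:prelim} states the standard facts on which we rely. Section~\ref{sec:tZ} recalls tracial $\Z$-stability and translates it to the ultrapower. The central comparison theorem is proved in Section~\ref{sec:comparison}, and both implications of Theorem~\ref{thm:A} are obtained in Section~\ref{sec:Z}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $A$ be a non-zero $\C$-algebra. We write $\tilde A$ for its minimal unitisation, so $\tilde A=A$ if $A$ is unital. We call $A$ \emph{elementary} if it is isomorphic to the compact operators $\K(H)$ on some Hilbert space. The matrix units of $M_n$ are denoted by $e_{ij}$, and $x\approx_\epsilon y$ stands for $\|x-y\|<\epsilon$. For $a,b\in A_+$, the relation $a\precsim b$ means that $a$ is a limit of elements $z^*bz$ with $z\in A$. By \cite[Lemma 2.2]{KR02}, $a\approx_\epsilon b$ implies $(a-\epsilon)_+\precsim b$.

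Fix a free ultrafilter $\omega$ on $\N$. The ultrapower $A_\omega$ is an ideal in $(\tilde A)_\omega$. For separable $A$, Kirchberg's central sequence algebra \cite{Ki06} is
\[
F_\omega(A)=(A_\omega\cap A')/(A_\omega\cap A^\perp).
\]
We write $\bar y$ for the class of $y\in A_\omega\cap A'$. Thus $\bar y=0$ exactly when $yx=0$ for all $x\in A$. If $(u_k)$ is an approximate unit of non-zero positive contractions in $A$, and $u\in A_\omega$ is the element it represents, then $\bar u$ is the unit of $F_\omega(A)$.

We use Kirchberg's $\epsilon$-test \cite[Lemma 3.1]{KR14} once. It concerns functions $g_k^{(j)}\colon X_k\to[0,\infty)$, for $j,k\in\N$. Suppose that for all $m\in\N$ and $\epsilon>0$ some $(x_k)\in\prod_k X_k$ satisfies $\lim_{k\to\omega} g_k^{(j)}(x_k)<\epsilon$ for $j\le m$. Then a single sequence makes all of these limits zero.

\subsection{Order zero maps}
A completely positive contractive (c.p.c.) map has \emph{order zero} if it preserves orthogonality of positive elements. We need three facts.
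\begin{enumerate}[(O1)]
\item C.p.c.\ order zero maps $\varphi\colon M_n\to B$ correspond to $^*$-homomorphisms $C_0((0,1],M_n)\to B$, via $(t\mapsto tx)\mapsto\varphi(x)$ \cite{WZ09}. In particular $\varphi(x)\varphi(y)=\varphi(1)\varphi(xy)$ and $\|\varphi\|=\|\varphi(e_{11})\|$. If $n\ge2$ and $B$ is commutative, then $\varphi=0$.
\item Such maps lift along surjective $^*$-homomorphisms to c.p.c.\ order zero maps \cite[Proposition 1.2.4]{Wi09}.
\item If $v_1,\dots,v_n\in B$ are contractions with $v_i^*v_j=\delta_{ij}e$, then $\psi(e_{ij})=v_iv_j^*$ defines a c.p.c.\ order zero map. Indeed, the row $V=(v_1,\dots,v_n)$ satisfies $V^*V=e\otimes 1_n$ and $\psi(x)=VxV^*$, so that $\psi(x)\psi(y)=V(e\otimes xy)V^*$.
\end{enumerate}

\subsection{Pure states}
Let $\rho$ be a pure state on $A$. We also write $\rho$ for its extension to a pure state on $\tilde A$, and $(\pi,H,\xi)$ for the GNS triple. The following results are classical.
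\begin{enumerate}[(P1)]
\item (Kadison; see \cite[Theorem 2.7.5 and Proposition 3.13.6]{Ped}.) We have $\pi(A)\xi=H$. The kernel of $\rho$ in $\tilde A$ equals $L+L^*$, where $L=\{x\in\tilde A\mid\rho(x^*x)=0\}$.
\item (Glimm's lemma for matrices; see \cite[Lemma II.5.2]{Dav} or \cite[Section 1.7]{BO}.) Let $1_H\in B\subseteq\mathbb B(H)$ be a separable $\C$-algebra with $B\cap\K(H)=0$, and let $\alpha\colon B\to M_N$ be unital and completely positive. Then there are isometries $V_k\colon\mathbb C^N\to H$ with $V_k^*xV_k\to\alpha(x)$ for all $x\in B$.
\end{enumerate}

\subsection{A criterion for $\Z$-stability}

\begin{theorem}[{\cite[Proposition 5.1]{RW10}, \cite[Proposition 5.1]{Na13}}]\label{thm:criterion}
A separable $\C$-algebra $A$ is $\Z$-stable if and only if for every $n\ge2$ there are a c.p.c.\ order zero map $\Phi\colon M_n\to F_\omega(A)$ and $w\in F_\omega(A)$ with
\begin{equation}\label{eq:RW}
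w^*w=1-\Phi(1)\quad\text{and}\quad\Phi(e_{11})w=w.
\end{equation}
\end{theorem}

In more detail, \cite{Na13} states that $A$ is $\Z$-stable if and only if each dimension drop algebra $Z_{n,n+1}$ maps unitally to the central sequence algebra. By \cite{RW10}, the relations \eqref{eq:RW} are a presentation of $Z_{n,n+1}$.\footnote{See also \cite[Proposition 2.1]{Sa10}, where the generators are $w$ and elements $c_1,\dots,c_n$ with $\Phi(e_{ij})=c_i^*c_j$. Nawata takes limits as $k\to\infty$ rather than along $\omega$. This makes no difference, since countably many relations that hold along $\omega$ also hold along a subsequence.}

\section{Tracial $\Z$-stability}\label{sec:tZ}

\begin{definition}[{\cite[Definition 3.6]{AGJP}, \cite[Definition 2.1]{CLS}}]\label{def:tZ}
A simple $\C$-algebra $A\not\cong\mathbb C$ is \emph{tracially $\Z$-stable} if the following holds. Given $n\in\N$, $\epsilon>0$, a finite set $\mathfrak F\subseteq A$ and non-zero $a,b\in A_+$, some c.p.c.\ order zero map $\varphi\colon M_n\to A$ satisfies
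\[
\big(b(1-\varphi(1))b-\epsilon\big)_+\precsim a
\quad\text{and}\quad
\|[\varphi(x),y]\|<\epsilon
\]
for all $y\in\mathfrak F$ and all contractions $x\in M_n$.
\end{definition}

We begin with two routine consequences of the definition. They correspond to \cite[Proposition 2.5 and Remark 2.3]{CLS}, except that we let $\varphi$ commute with a given subset of the ultrapower.

\begin{lemma}\label{lem:ultra}
Let $A$ be separable, simple and tracially $\Z$-stable. Let $n\in\N$, let $S\subseteq A_\omega$ be countable, and let $b\in A_\omega$ be positive of norm one. Then there are a c.p.c.\ order zero map $\varphi\colon M_n\to A_\omega\cap A'\cap S'$ and a contraction $r\in A_\omega$ such that
\[
br=r,\qquad r^*r\in A_\omega\cap A',\qquad \overline{r^*r}=1-\overline{\varphi(1)}.
\]
\end{lemma}

\begin{proof}
Represent $b$ by positive elements $b_k$ of norm one, and put $a_k=(b_k-1+\frac1k)_+\neq0$. Choose a dense sequence $(y^{(m)})_m$ in $A\cup S$, and represent each $y^{(m)}$ by a bounded sequence $(y^{(m)}_k)_k$. Definition~\ref{def:tZ} gives c.p.c.\ order zero maps $\varphi_k\colon M_n\to A$ and elements $z_k\in A$ with
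\[
z_k^*a_kz_k\approx_{2/k}u_k(1-\varphi_k(1))u_k
\quad\text{and}\quad
\|[\varphi_k(x),y_k^{(m)}]\|<\tfrac1k
\]
for all $m\le k$ and all contractions $x\in M_n$. The elements $r_k=a_k^{1/2}z_k$ satisfy $\|r_k\|^2\le1+\frac2k$. Since $(1-b_k)^2a_k\le k^{-2}a_k$, they also satisfy $\|(1-b_k)r_k\|\le\frac1k\|r_k\|$. Let $\varphi$ and $r$ be induced by $(\varphi_k)$ and $(r_k)$. Then the range of $\varphi$ commutes with $A\cup S$, and we have $br=r$ and $r^*r=u(1-\varphi(1))u$.
\end{proof}

\begin{lemma}\label{lem:nonelem}
A separable simple tracially $\Z$-stable $\C$-algebra $A$ is non-elementary.
\end{lemma}

\begin{proof}
Suppose that $A=\K(H)$. As $A\not\cong\mathbb C$, there are projections $p\le q$ in $A$ of ranks one and two. Apply Lemma~\ref{lem:ultra} with $n=2$ and $b=p$. The order zero map $q\varphi(\cdot)$ takes values in the centre of $qA_\omega q=qAq\cong M_2$, so it vanishes by (O1). Hence $q=qr^*rq=(prq)^*(prq)$. This is impossible, because $prq\in qAq$ has rank at most one.
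\end{proof}

\section{Central comparison}\label{sec:comparison}

The aim of this section is to dominate the defect of an order zero map inside $F_\omega(A)$. The first lemma produces the element to which Lemma~\ref{lem:ultra} will be applied. It is a form of excision, cf.\ \cite[Proposition 2.2]{AAP}.

\begin{lemma}\label{lem:excision}
Let $A$ be separable and simple, and let $\rho$ be a pure state on $A$. Let $f\in A_\omega\cap A'$ be a positive contraction with $\|\bar f\|=1$. Then there is a positive element $b\in A_\omega$ of norm one such that every $r\in A_\omega$ with $br=r$ satisfies
\begin{equation}\label{eq:excision}
fr=r\quad\text{and}\quad r^*xr=\rho(x)r^*r\quad\text{for all }x\in\tilde A.
\end{equation}
\end{lemma}

\begin{proof}
Let $(x_m)_{m\ge1}$ be dense in the unit ball of the left kernel $L$ from (P1), and set
\[
a=1-\sum_{m\ge1}2^{-m}x_m^*x_m\in\tilde A,\qquad b=af\in A_\omega.
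\]
Then $0\le a\le1$ and $\rho(a)=1$. As $a$ and $f$ commute, $b$ is positive, with $b\le a$ and $b\le f$.

Suppose that $\|b\|\le t^2$ for some $t\in(0,1)$. Then $(a-t)_+(f-t)_+=0$ by functional calculus. The set $\{x\in A\mid x(f-t)_+=0\}$ is a closed two-sided ideal, since $f$ commutes with $A$. It contains $A(a-t)_+$, which is non-zero because $\|a\|=1$ and $A$ is essential in $\tilde A$. By simplicity this ideal is $A$. So $(\bar f-t)_+=0$, contrary to $\|\bar f\|=1$. Thus $\|b\|=1$.

Now let $br=r$. Since $0\le1-f\le1-b$ and $0\le1-a\le1-b$, we get $fr=r$ and $r^*(1-a)r=0$. The latter forces $x_mr=0$ for all $m$, so $Lr=0$ and $r^*L^*=0$. Finally, $x-\rho(x)1\in L+L^*$ for every $x\in\tilde A$ by (P1), which gives \eqref{eq:excision}.
\end{proof}

Nuclearity enters only through the next lemma. For $n=1$ it is the approximation of \cite[Lemma 3.1]{MS12} and \cite[Section 5]{KR14}, and the proof for general $n$ is the same.

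\begin{lemma}\label{lem:approx}
Let $A$ be separable, simple, nuclear and non-elementary, with a pure state $\rho$. Let $n\in\N$, $\epsilon>0$, and let $\mathfrak F\subseteq A$ be finite. Then there are $N\in\N$ and $c_l,d_{il}\in A$, for $1\le i\le n$ and $1\le l\le N$, such that the maps
\[
T_{ij}\colon\tilde A\to A,\qquad T_{ij}(x)=\sum_{l,m=1}^N\rho(d_{il}^*xd_{jm})\,c_l^*c_m,
\]
satisfy $0\le T_{ii}(1)\le1$ and $T_{ij}(x)\approx_\epsilon\delta_{ij}x$ for all $x\in\mathfrak F$ and $1\le i,j\le n$.
\end{lemma}

\begin{proof}
By nuclearity there are a unital completely positive map $\alpha_0\colon\tilde A\to M_k$ and a c.p.c.\ map $\beta\colon M_k\to A$ with $\beta(\alpha_0(x))\approx_\epsilon x$ for $x\in\mathfrak F$ (see \cite[Section 2.2]{BO}). Taking the square root of the positive matrix $[\beta(e_{lm})]\in M_k(A)$, we can write $\beta(e_{lm})=\sum_{p=1}^kc_{pl}^*c_{pm}$. Arrange the $c_{pl}$ in a column $c$ of length $N=k^2$, rename its entries $c_1,\dots,c_N$, and put $\alpha=1_k\otimes\alpha_0\colon\tilde A\to M_N$. Then $\beta(y)=c^*(1_k\otimes y)c$ for $y\in M_k$, so
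\begin{equation}\label{eq:cpap}
c^*c\le1\quad\text{and}\quad c^*\alpha(x)c\approx_\epsilon x\quad\text{for }x\in\mathfrak F.
\end{equation}

As $A$ is simple and non-elementary, the irreducible representation $\pi$ is faithful on $A$ and $\pi(A)\cap\K(H)=0$. Both statements pass to $\tilde A$, in which $A$ is essential. We may therefore apply (P2) to $1_n\otimes\alpha\colon\tilde A\to M_{nN}$. This gives orthonormal vectors $\xi_{il}\in H$ such that $\langle\pi(x)\xi_{jm},\xi_{il}\rangle$ is as close as we wish to $\delta_{ij}\alpha(x)_{lm}$ for $x\in\mathfrak F$. By (P1) we can write $\xi_{il}=\pi(d_{il})\xi$ with $d_{il}\in A$, and then
\[
\rho(d_{il}^*xd_{jm})=\langle\pi(x)\xi_{jm},\xi_{il}\rangle,\qquad x\in\tilde A.
\]
Hence $T_{ii}(1)=c^*c$, and $T_{ij}(x)$ is as close as we wish to $\delta_{ij}c^*\alpha(x)c$ for $x\in\mathfrak F$. The claim follows from \eqref{eq:cpap}.
\end{proof}

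The following theorem takes the place of property (SI). The element $f$ is not assumed to be large in any tracial sense.

\begin{theorem}\label{thm:comparison}
Let $A$ be separable, simple, nuclear and tracially $\Z$-stable. Let $n\in\N$, let $D\subseteq F_\omega(A)$ be a separable subset, and let $f\in F_\omega(A)$ be positive of norm one. Then there are a c.p.c.\ order zero map $\varphi\colon M_n\to F_\omega(A)\cap D'$ and $v_1,\dots,v_n\in F_\omega(A)$ with
\[
v_i^*v_j=\delta_{ij}(1-\varphi(1))\quad\text{and}\quad fv_i=v_i,\qquad 1\le i,j\le n.
\]
\end{theorem}

\begin{proof}
Lift $f$ to a positive contraction in $A_\omega\cap A'$, again called $f$, and lift a countable dense subset of $D$ to a countable set $S\subseteq A_\omega\cap A'$. Fix a pure state $\rho$ on $A$, and let $b$ be given by Lemma~\ref{lem:excision}. Applying Lemma~\ref{lem:ultra} to $n$, $S$ and $b$, we obtain $\varphi$ and $r$. Then $r$ satisfies \eqref{eq:excision}, and $e=r^*r$ is a positive contraction in $A_\omega\cap A'$ with $\bar e=1-\overline{\varphi(1)}$.

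By Lemma~\ref{lem:nonelem}, we may apply Lemma~\ref{lem:approx} to any $\mathfrak F$ and $\epsilon$. With the resulting elements, put
\[
w_i=\sum_{l=1}^Nd_{il}\,r\,c_l\in A_\omega,\qquad 1\le i\le n.
\]
Since $f$ and $e$ commute with $A$, \eqref{eq:excision} gives $fw_i=w_i$ and
\[
w_i^*xw_j=\sum_{l,m}c_l^*\,r^*(d_{il}^*xd_{jm})r\,c_m=e\,T_{ij}(x),\qquad x\in\tilde A.
\]
In particular $w_i^*w_i\le e$, and $w_i^*xw_j\approx_\epsilon\delta_{ij}ex$ for $x\in\mathfrak F$. As $A$ is separable, the $\epsilon$-test now yields contractions $v_1,\dots,v_n\in A_\omega$ with
\begin{equation}\label{eq:exact}
fv_i=v_i,\qquad (v_i^*v_i-e)_+=0,\qquad v_i^*xv_j=\delta_{ij}ex\quad\text{for all }x\in A.
\end{equation}

These relations force $v_i$ to commute with $A$. Indeed, for $x\in A$,
\begin{align*}
[x,v_i]^*[x,v_i]
&=v_i^*x^*xv_i-(v_i^*x^*v_i)x-x^*(v_i^*xv_i)+x^*v_i^*v_ix\\
&=x^*(v_i^*v_i-e)x\ \le\ 0.
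\end{align*}
Consequently $v_i^*v_jx=v_i^*xv_j=\delta_{ij}ex$ for all $x\in A$, that is, $\bar v_i^*\bar v_j=\delta_{ij}\bar e$. The images of $\varphi$ and $v_1,\dots,v_n$ in $F_\omega(A)$ are as required.
\end{proof}

\section{$\Z$-stability}\label{sec:Z}

We treat the easier implication of Theorem~\ref{thm:A} first. It too follows directly from the relations \eqref{eq:RW}.

\begin{proposition}\label{prop:easy}
Every separable simple $\Z$-stable $\C$-algebra $A$ is tracially $\Z$-stable.
\end{proposition}

\begin{proof}
Clearly $A\not\cong\mathbb C$. Let $n,\epsilon,\mathfrak F,a,b$ be as in Definition~\ref{def:tZ}. By simplicity there are $m\ge2$ and $y_1,\dots,y_m\in A$ with $\sum_jy_j^*ay_j\approx_\epsilon b^2$. Theorem~\ref{thm:criterion} provides $\Phi\colon M_{mn}\to F_\omega(A)$ and $w$ satisfying \eqref{eq:RW}. For $1\le j\le m$, lift $\Phi(e_{j1})w$ to $w_j\in A_\omega\cap A'$. By (O1),
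\[
\bar w_i^*\bar w_j=\delta_{ij}\,w^*\Phi(e_{11})^2w=\delta_{ij}(1-\Phi(1)).
\]
Restrict $\Phi$ to a unital copy of $M_n$ in $M_{mn}$. By (O2), this restriction lifts to a c.p.c.\ order zero map $\varphi\colon M_n\to A_\omega\cap A'$, which is in turn represented by c.p.c.\ order zero maps $\varphi_k\colon M_n\to A$. The element $z=\sum_jw_jy_j$ satisfies
\[
z^*az=(1-\varphi(1))\sum_jy_j^*ay_j\approx_\epsilon b(1-\varphi(1))b.
\]
Let $(z_k)$ represent $z$. For a suitable $k$, the map $\varphi_k$ satisfies the commutation condition of Definition~\ref{def:tZ}, and $z_k^*az_k\approx_\epsilon b(1-\varphi_k(1))b$. Hence $(b(1-\varphi_k(1))b-\epsilon)_+\precsim z_k^*az_k\precsim a$.
\end{proof}

For the other implication we merge two commuting order zero maps. The construction is a closed-form variant of \cite[Lemma 2.3 and Proposition 2.4]{Wi11}, which treat $n=2$.

\begin{lemma}\label{lem:merge}
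Let $B$ be a unital $\C$-algebra, and let $\psi,\varphi\colon M_n\to B$ be c.p.c.\ order zero maps with commuting ranges. Suppose that $v\in B$ satisfies
\[
v^*v=1-\varphi(1)\quad\text{and}\quad\psi(e_{11})v=v.
\]
Then there are a c.p.c.\ order zero map $\Phi\colon M_n\to B$ and $w\in B$ satisfying \eqref{eq:RW}.
\end{lemma}

\begin{proof}
The tensor square of the unitisation of $C_0((0,1],M_n)$ is
\[
E=\{g\in C([0,1]^2,M_n\otimes M_n)\mid g(s,0)\in M_n\otimes1,\ g(0,t)\in1\otimes M_n\}.
\]
We write $s$ and $t$ for the coordinate functions. By (O1) and nuclearity of the cone, there is a unital $^*$-homomorphism $\sigma\colon E\to B$ with $\sigma(s(x\otimes1))=\psi(x)$ and $\sigma(t(1\otimes x))=\varphi(x)$ for $x\in M_n$.

Let $W\in M_n\otimes M_n$ be the self-adjoint unitary implementing the flip. Define functions on $[0,1]^2$ by
\[
U=\sqrt{s}\,1+\mathrm i\sqrt{(1-s)t}\;W,\qquad\Theta(x)=U(x\otimes1)U^*\quad(x\in M_n).
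\]
On the edge $t=0$ we have $\Theta(x)=s(x\otimes1)$, and on the edge $s=0$ we have $\Theta(x)=t(1\otimes x)$. So $\Theta(x)\in E$. Since $U^*U=UU^*=1-(1-s)(1-t)$ is scalar-valued and at most one, $\Theta$ is c.p.c.\ order zero. Thus $\Phi=\sigma\circ\Theta$ is c.p.c.\ order zero, and
\[
1-\Phi(1)=(1-\psi(1))(1-\varphi(1)).
\]

Put $w=v(1-\psi(1))^{1/2}$. Then $w^*w=1-\Phi(1)$ and $\psi(e_{11})w=w$. As $\psi(e_{11})\le\psi(1)\le1$, we also have $\psi(1)w=w$. The function $g=\Theta(e_{11})-s(e_{11}\otimes1)\in E$ vanishes on the edge $s=1$, so $\|gs^m\|\to0$ as $m\to\infty$. Therefore
\[
\Phi(e_{11})w-w=\sigma(g)w=\sigma(g)\psi(1)^mw=\sigma(gs^m)w\longrightarrow0,
\]
which shows that $\Phi(e_{11})w=w$.
\end{proof}

\begin{theorem}\label{thm:main}
Every separable simple nuclear tracially $\Z$-stable $\C$-algebra $A$ is $\Z$-stable.
\end{theorem}

\begin{proof}
Fix $n\ge2$. We first find a non-zero c.p.c.\ order zero map $\psi\colon M_n\to F_\omega(A)$. Apply Theorem~\ref{thm:comparison} with $f=1$ and $D=\{1\}$. If the resulting order zero map is non-zero, take it as $\psi$. Otherwise $v_i^*v_j=\delta_{ij}1$, and we take $\psi(e_{ij})=v_iv_j^*$ as in (O3). After dividing $\psi$ by its norm, we have $\|\psi(e_{11})\|=1$ by (O1).

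Now apply Theorem~\ref{thm:comparison} with $f=\psi(e_{11})$ and $D=\psi(M_n)$. This gives a c.p.c.\ order zero map $\varphi$ whose range commutes with that of $\psi$, and an element $v=v_1$ with $v^*v=1-\varphi(1)$ and $\psi(e_{11})v=v$. By Lemma~\ref{lem:merge}, the relations \eqref{eq:RW} have a solution in $F_\omega(A)$. Since $n$ was arbitrary, $A$ is $\Z$-stable by Theorem~\ref{thm:criterion}.
\end{proof}

Theorem~\ref{thm:A} is the combination of Proposition~\ref{prop:easy} and Theorem~\ref{thm:main}.

\begin{remark}
Definition~\ref{def:tZ} allows $\varphi=0$, and for purely infinite algebras this choice is always available. This is the only reason for producing $n$ elements $v_i$ in Theorem~\ref{thm:comparison} rather than one. When $\varphi=0$, they are central isometries with orthogonal ranges, as in Kirchberg's $\mathcal O_\infty$-absorption theorem \cite{KP00}. Neither that theorem nor a dichotomy between finite and infinite algebras is needed as an input.
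\end{remark}

\end{document}
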